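# Gradient descent with Armijo backtracking does not avoid strict saddles

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been asked since 2016 whether gradient descent with the standard backtracking line search avoids strict saddle points from almost every initial point. We show that it does not. We give one explicit polynomial on which, for *every* choice of the line-search parameters, the method converges to strict saddles from a nonempty open set. For each choice of parameters, it also fails on a coercive polynomial in three variables whose only critical points are two global minimizers and one nondegenerate saddle. In the other direction, we prove an avoidance theorem for the unmodified method. For almost every initial step size, the trajectories that converge to a nondegenerate saddle with limiting step-size frequencies start in a null set. In dimension at most three, the condition on frequencies is not needed.

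## 1. Introduction

A *strict saddle* of a $C^2$ function $f:\mathbb R^d\to\mathbb R$ is a critical point at which the Hessian has a negative eigenvalue. A method *avoids* strict saddles if the initial points from which it converges to one form a Lebesgue null set.

Fix parameters $(\alpha,\tau,c)\in(0,\infty)\times(0,1)^2$. *Armijo gradient descent* [1; 2, Alg. 3.1] is the iteration $X_{k+1}=X_k-t_k\nabla f(X_k)$, where $t_k$ is the first $t$ in the list $\alpha,\tau\alpha,\tau^2\alpha,\dots$ such that
$$f(X_k-t\nabla f(X_k))\le f(X_k)-c\,t\,|\nabla f(X_k)|^2 .$$

### Previous results

Avoidance for small constant steps was proved by Lee, Simchowitz, Jordan and Recht [3] and by Panageas and Piliouras [4]. Panageas, Piliouras and Wang [5] studied vanishing steps. The non-autonomous center-stable set theorem of Muşat and Boumal [6] covers a wide class of predetermined schedules, with non-isolated saddles and without Lipschitz gradients. Qiu, Ma, Milzarek and Zhang [7] have since treated stochastic gradient methods and random reshuffling. In all these results, the sequence of maps being applied does not depend on the initial point.

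The case of backtracking was raised in the conclusion of [3]. Truong [8] proved avoidance for a continuous variant, and recorded in [9] that the original method was open. Muşat and Boumal [10] ask:

> *Does gradient descent with a standard line-search method avoid strict saddle points?*

They prove avoidance, for every $C^2$ function and almost every $\alpha$, for a modified rule that forbids the step size to increase while the gradient is small. To my knowledge this is the strongest result on the question, and the standard rule has remained open.

### New results

The answer is no, and no choice of parameters repairs it.

**Theorem 1.** *Define a polynomial on $\mathbb R^9$ by*
$$F(x,y,z,a,b,m,\ell,p,q)=\tfrac12(a+\ell z)x^2+\tfrac12by^2-\tfrac12mz^2+\tfrac14px^4+\tfrac14qy^4 .$$
*For every $(\alpha,\tau,c)\in(0,\infty)\times(0,1)^2$, there is a nonempty open set of initial points from which Armijo gradient descent on $F$ converges, at a linear rate, to strict saddles. The same holds for the polynomial*
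$$F+(1+|\theta|^2)^2(x^6+y^6+z^4),\qquad \theta=(a,b,m,\ell,p,q),$$
*which is bounded below.*

Thus a Gaussian initial point leads to a strict saddle with positive probability, even if the parameters are also drawn at random.

The failure is caused by the line search. For every $t$, the polynomial $\det(I-t\nabla^2F)$ equals $1$ at the origin, so preimages of null sets under $X\mapsto X-t\nabla F(X)$ are null. By [6, Remark 5.4 and Prop. 5.6], gradient descent on the same $F$ avoids strict saddles with every constant step size and with every vanishing non-summable schedule.

**Theorem 2.** *Let $(\alpha,\tau,c)\in(0,\infty)\times(0,1)^2$.*

*(a) There is a quartic polynomial on $\mathbb R^4$ on which, for all parameters in a neighborhood of $(\alpha,\tau,c)$, Armijo gradient descent converges to strict saddles from a nonempty open set.*

*(b) There is a coercive polynomial on $\mathbb R^3$ with exactly three critical points, namely two global minimizers and one nondegenerate saddle, on which Armijo gradient descent converges to the saddle from a nonempty open set.*

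We also prove a converse. Say that a trajectory *has step frequencies* if $\lim_{n}\frac1n\#\{k<n:t_k=\tau^i\alpha\}$ exists for every $i$. All the trajectories constructed for Theorems 1 and 2 have this property.

**Theorem 3.** *Let $f\in C^3(\mathbb R^d)$ and $\tau,c\in(0,1)$. For almost every $\alpha>0$, and for all but countably many if $f$ is real analytic, the following hold at every nondegenerate strict saddle $x^*$.*

*(a) The initial points whose Armijo trajectory converges to $x^*$ and has step frequencies form a null set.*

*(b) If $\nabla^2f(x^*)$ has at most two distinct positive eigenvalues, the set of all initial points whose Armijo trajectory converges to $x^*$ is null.*

*In particular, if $d\le3$ and $f$ is a $C^3$ Morse function, then Armijo gradient descent avoids strict saddles for almost every $\alpha$.*

The examples of Theorem 2 show that neither nondegeneracy nor the exclusion of some values of $\alpha$ can be dropped.

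### The mechanism

Each sequence of step sizes has its own center-stable set, which is null. There are uncountably many sequences, and the union of these sets can have interior, as in the blenders of Bonatti and Díaz [11]. The difficulty is to make the line search select the right sequence.

We arrange that the Armijo test is periodically a tie to leading order. The method then takes either a long step followed by a short one, or the reverse. The two choices have the same linear part but different nonlinear terms. The tie is broken by higher-order terms that involve the unstable coordinate. The line search therefore acts as a one-bit feedback controller, and we choose the coefficients so that it stabilizes the saddle. Recurring ties require a resonance between the step sizes and the Hessian. On a manifold of saddles, the same feedback also steers the limit point to the resonance.

The stability argument is borrowed from sliding-mode control [12]. The self-tuning of the curvature is reminiscent of self-stabilization at the edge of stability [13]. Theorem 3 combines a Lyapunov–Perron estimate with a count of itineraries in the spirit of [14].

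## 2. The return map

Fix $(\alpha,\tau,c)$ and put $\beta=\tau\alpha$ and $\kappa=2(1-c)/\alpha<2/\alpha$. We treat three settings together:

- **I.** All entries of $\theta=(a,b,m,\ell,p,q)$ are variables.
- **II.** Only $b$ is a variable, and the other entries are constants.
- **III.** All entries of $\theta$ are constants.

In each setting $x,y,z$ are variables, and $X$ is the vector of all variables. Let $\iota_a=1$ if $a$ is a variable and $\iota_a=0$ otherwise. Define $\iota_b$ likewise.

The objective is $f=F+G$, where $G$ is any polynomial whose monomials $x^iy^jz^l\theta^\nu$ all satisfy $i+j+2l\ge6$. Every point with $x=y=z=0$ is critical, with Hessian $\operatorname{diag}(a,b,-m,0,\dots,0)$. It is a strict saddle if $m>0$.

For $g=\nabla f(X)\neq0$, define $\mathcal H_t$ by
$$f(X-tg)=f(X)-t|g|^2+\tfrac12t^2\mathcal H_t|g|^2 .$$
The step $\alpha$ passes the Armijo test if and only if $\mathcal H_\alpha\le\kappa$. The step $\beta$ passes if and only if $\mathcal H_\beta\le\kappa/\tau$.

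### 2.1 Resonance

For $n\ge1$ put
$$P(h)=(1-\alpha h)^n(1-\beta h),\qquad \chi(h)=\log|P(h)|,\qquad T=n\alpha+\beta .$$

**Lemma 4.** *There are $n\geq1$ and $b_0>2/\alpha$ such that*
$$|P(b_0)|=1,\qquad \chi'(b_0)>0,\qquad (1-\alpha b_0)^2<1/\tau,\qquad (\alpha+\beta)b_0\ne3 .$$

*Proof.* Choose $b_1>2/\alpha$ so that $(1-\alpha h)^2<1/\tau$, $(\alpha+\beta)h\ne3$ and $\beta h\ne1$ on $(2/\alpha,b_1]$. On this interval
$$\chi'(h)=\frac{n\alpha}{\alpha h-1}+\frac{\beta}{\beta h-1},$$
and the second term is bounded below. So for large $n$ we have $\chi'>0$ on the interval and $|P(b_1)|>1$. Since $|P(2/\alpha)|=|1-2\tau|<1$, the intermediate value theorem gives $b_0$. ∎

Fix such $n$ and $b_0$. Call $\theta$ a *base point* if $m,\ell>0$, $0<a<\min(\kappa,1/\alpha)$, $b>\kappa$, $\chi'(b)>0$, and
$$|P(b)|=P(a),\qquad 1<L:=\frac{(1-\alpha b)^2}{(1-\alpha a)^2}<\frac1\tau. \tag{1}$$
By the implicit function theorem, for every small $a>0$ there is $b=b(a)$ satisfying these conditions, and $b(a)\to b_0$ as $a\to0$.

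### 2.2 Coordinates

Put
$$Q_*=\frac{\kappa-a}{b-\kappa},\qquad w=w(a,b)=\frac{a^2Q_*}{b^2},\qquad \lambda=P(a)^{-2}>1 .$$
For $xy\ne0$ and $\theta$ near a base point, define $\varepsilon=x^2$ and $\xi=(u,r,\zeta)$ by
$$y^2=w(a,b)\,x^2\exp(2\varepsilon u),\qquad \chi(b)-\chi(a)=\varepsilon r,\qquad z=\ell\varepsilon\zeta. \tag{2}$$
In setting III, $\theta$ is a base point, so $r\equiv0$ and we omit this coordinate.

Consider two words of $n+1$ steps,
$$\omega^+=(\alpha,\beta,\alpha,\dots,\alpha),\qquad \omega^-=(\beta,\alpha,\alpha,\dots,\alpha).$$
For $v=\pm1$ write $\omega^v=(t_0,\dots,t_n)$ and $P_j(h)=\prod_{i<j}(1-t_ih)$. Then $P_{n+1}=P$ for both words. With sums over $0\le j\le n$, define
$$S^v(h)=\sum t_jP_j(h)^2,\qquad D^v(h)=\sum\frac{t_jP_j(h)^2}{1-t_jh},$$
$$C^v=\sum\frac{t_jP_j(-m)}{1-t_ja},\qquad Y^v=\sum t_jP_j(a)^2\frac{P(-m)}{P_{j+1}(-m)} .$$
Only the terms $j=0,1$ depend on $v$. With $\Delta=\alpha\beta(\alpha-\beta)>0$, they give
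$$\begin{gathered}
S^+(h)-S^-(h)=\Delta h^2,\qquad Y^+-Y^-=\Delta a^2(1+\alpha m)^{n-1},\\
D^+(h)-D^-(h)=\Delta h^2\,\frac{3-(\alpha+\beta)h}{(1-\alpha h)(1-\beta h)} .
\end{gathered}\tag{3}$$

The symbol $*$ denotes a quantity that **does not depend on $\xi$, $p$, $q$ or $G$**. It may depend on $v$, and continuously on $\alpha,\tau,c,a,b,m,\ell$. Its value may change from one occurrence to the next and will never matter.

Finally, let $\Pi(x,g)=3x^2g^2-2\alpha xg^3+\frac12\alpha^2g^4$, and put
$$\phi(\zeta)=\frac{(3a^2-2a\kappa)\zeta+(2a-\alpha a^2)(\frac12-m\zeta)-(m+\kappa)(\frac12-m\zeta)^2}{2a^2(\kappa-a)},$$
$$\pi_1=-\frac1a+\frac{\Pi(1,a)}{2a^2(\kappa-a)},\qquad \pi_2=\frac wb+\frac{w^2\,\Pi(1,b)}{2a^2(\kappa-a)} .$$

**Lemma 5.** *There are a function*
$$e(\xi)=u+\ell^2\phi(\zeta)+p\pi_1+q\pi_2+* \tag{4}$$
*and affine maps $\Psi^v:(u,r,\zeta)\mapsto(u',r',\zeta')$ of the form*
$$\begin{aligned}
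u'&=\lambda\big[u+r+\ell^2C^v\zeta+pD^v(a)-qwD^v(b)\big]+*,\\
r'&=\lambda\big[r+\tfrac12\iota_a\chi'(a)S^v(a)-\tfrac12\iota_bw\chi'(b)S^v(b)\big],\\
\zeta'&=\lambda\big[P(-m)\zeta-\tfrac12Y^v\big],
\end{aligned}\tag{5}$$
*with the following property. Let $\xi$ range over a bounded set, let $\theta$ be near a base point, and let $\varepsilon$ be small. Then the next $n+1$ Armijo steps form a word $\omega^v$ with $v\,e(\xi)\le O(\varepsilon)$. After these steps, $(\xi,\varepsilon,\theta)$ has become*
$$\big(\Psi^v(\xi)+O(\varepsilon),\ \ \varepsilon/\lambda+O(\varepsilon^2),\ \ \theta+O(\varepsilon)\big).$$
*The error terms are uniform in $\xi$ and $\theta$.*

*Proof.* We have $|x|\asymp|y|\asymp\varepsilon^{1/2}$ and $z=O(\varepsilon)$. The components of the gradient are
$$\begin{gathered}
g_x=\big(a+\ell z+px^2+O(\varepsilon^2)\big)x,\qquad g_y=\big(b+qy^2+O(\varepsilon^2)\big)y,\\
g_z=\tfrac12\ell x^2-mz+O(\varepsilon^2),\qquad g_a=\tfrac12\iota_ax^2+O(\varepsilon^2),\qquad g_b=\tfrac12\iota_by^2+O(\varepsilon^2).
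\end{gathered}\tag{6}$$
All remaining components are $O(\varepsilon^2)$. These estimates persist during $n+1$ steps of size $\alpha$ or $\beta$.

*Step 1: only the two words occur.* At step $j$, for $t\in\{\alpha,\beta\}$,
$$\mathcal H_t=\mathcal R(Q_j)+o(1),\qquad\text{where}\quad \mathcal R(Q)=\frac{a+bQ}{1+Q},\quad Q_j=Q_*\frac{P_j(b)^2}{P_j(a)^2}.$$
The function $\mathcal R$ is increasing and $\mathcal R(Q_*)=\kappa$. At the base point, (1) shows that a step $\alpha$ multiplies $Q_j$ by $L$, and a step $\beta$ multiplies it by $L^{-n}$.

- At $Q_*$ the step is $\alpha$ or $\beta$, because $\kappa<\kappa/\tau$.
- At $LQ_*$ the step is $\beta$, because $\kappa<\mathcal R(LQ_*)\le L\kappa<\kappa/\tau$.
- At $L^{-i}Q_*$ with $1\le i\le n$ the step is $\alpha$, because $\mathcal R<\kappa$ there.

The inequalities are strict, so they persist near the base point. Hence the word is $\omega^+$ if the first trial step is accepted, and $\omega^-$ otherwise.

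*Step 2: the first test.* Expanding each monomial of $f$ at $X-\alpha g$ gives
$$\begin{aligned}
(\mathcal H_\alpha-\kappa)|g|^2={}&(a+\ell z-\kappa)g_x^2+(b-\kappa)g_y^2-(m+\kappa)g_z^2+\ell g_z(2xg_x-\alpha g_x^2)\\
&+p\,\Pi(x,g_x)+q\,\Pi(y,g_y)\\
&+g_a(2xg_x-\alpha g_x^2)+g_b(2yg_y-\alpha g_y^2)-\kappa(g_a^2+g_b^2)+O(\varepsilon^3).
\end{aligned}$$
The last line is $*\,\varepsilon^2+O(\varepsilon^3)$. By (2) and (6),
$$\begin{aligned}
g_x^2&=\varepsilon a^2+2a\varepsilon^2(\ell^2\zeta+p)+O(\varepsilon^3),\\
(b-\kappa)g_y^2&=\varepsilon a^2(\kappa-a)\big(1+2\varepsilon u+2\varepsilon qw/b\big)+O(\varepsilon^3),\\
g_z&=\ell\varepsilon(\tfrac12-m\zeta)+O(\varepsilon^2).
\end{aligned}$$
On substitution the terms of order $\varepsilon$ cancel, leaving
$$(\mathcal H_\alpha-\kappa)|g|^2=2a^2(\kappa-a)\,\varepsilon^2\big(e(\xi)+O(\varepsilon)\big),$$
with $e$ as in (4). Hence $v\,e(\xi)\le O(\varepsilon)$.

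*Step 3: the motion along $\omega^v$.* Up to $O(\varepsilon^2)$, (6) gives $x_j^2=\varepsilon P_j(a)^2$, $y_j^2=\varepsilon wP_j(b)^2$, and
$$a_j=a-\tfrac12\iota_a\varepsilon\sum_{i<j}t_iP_i(a)^2,\qquad b_j=b-\tfrac12\iota_b\varepsilon w\sum_{i<j}t_iP_i(b)^2,$$
$$z_j=\ell\varepsilon\Big[P_j(-m)\zeta-\tfrac12\sum_{i<j}t_iP_i(a)^2\frac{P_j(-m)}{P_{i+1}(-m)}\Big].$$
To the same order, $m,\ell,p,q$ do not move. Taking $j=n+1$ proves the claims about $\varepsilon,\theta,r,\zeta$.

Again up to $O(\varepsilon^2)$, step $j$ increases $\log|y/x|$ by
$$\log\Big|\frac{1-t_jb}{1-t_ja}\Big|+\frac{t_j\,(a_j-a+\ell z_j+px_j^2)}{1-t_ja}-\frac{t_j\,(b_j-b+qy_j^2)}{1-t_jb}.$$
The sum over $j$ is
$$\varepsilon\big[r+\ell^2C^v\zeta+pD^v(a)-qwD^v(b)+*\big]+O(\varepsilon^2).$$
Over the whole word, $\log w(a,b)$ changes by $*\,\varepsilon+O(\varepsilon^2)$. Since $\varepsilon u=\log|y/x|-\frac12\log w$, dividing by the new value of $\varepsilon$ gives the formula for $u'$. ∎

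### 2.3 Traps

A *trap* at a base point is a compact set $\mathcal K$ in $\xi$-space, with nonempty interior, such that for both signs $v$,
$$\xi\in\mathcal K,\quad v\,e(\xi)\le0\quad\Longrightarrow\quad\Psi^v(\xi)\in\operatorname{int}\mathcal K. \tag{7}$$
By compactness, (7) persists under small changes of the coefficients of $e$ and $\Psi^\pm$. It does not involve $G$.

**Lemma 6.** *If there is a trap at a base point $\theta^\circ$, then from a nonempty open set of initial points, Armijo gradient descent on $F+G$ converges linearly to strict saddles with $x=y=z=0$.*

*Proof.* By compactness and Lemma 5, there are $\rho,\varepsilon_0>0$ and $\gamma<1$ with the following property. If $\xi\in\mathcal K$, $|\theta-\theta^\circ|\le2\rho$ and $0<\varepsilon\le\varepsilon_0$, then after $n+1$ steps
$$\xi_{\rm new}\in\mathcal K,\qquad 0<\varepsilon_{\rm new}\le\gamma\varepsilon,\qquad |\theta_{\rm new}-\theta|\le C\varepsilon .$$
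Decrease $\varepsilon_0$ so that $C\varepsilon_0/(1-\gamma)\le\rho$, and consider the open set
$$U=\{X:\ xy\ne0,\ \ \varepsilon<\varepsilon_0,\ \ |\theta-\theta^\circ|<\rho,\ \ \xi\in\operatorname{int}\mathcal K\}.$$
For a trajectory starting in $U$, the property applies to every block of $n+1$ steps, by induction. So $(x,y,z)\to0$ and $\theta$ converges, both at a linear rate. For small $\rho$, the limit has $m>0$ and is a strict saddle.

To see that $U$ is nonempty, pick $\xi\in\operatorname{int}\mathcal K$ and a small $x\neq0$, and start from $\theta=\theta^\circ$. In settings I and II, adjust $b$ so that $\chi(b)-\chi(a)=\varepsilon r$, which is possible because $\chi'(b)>0$. Then define $y$ and $z$ by (2). ∎

## 3. Construction of a trap

**Proposition 7.** *In each of the three settings, some base point has a trap.*

*Proof.* Let $a$ be small, $b=b(a)$ and $m=6a$. All asymptotic notation in this proof refers to $a\to0$. We work only with the limiting objects (4) and (5), so $\varepsilon$ plays no role.

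In settings I and II put
$$\Gamma=\iota_bQ_*\chi'(b)-\iota_a\chi'(a).$$
It has a finite positive limit, because $\chi'(b_0)>0$ and $\chi'(0)=-T$. In setting III put $\Gamma=1$. Define
$$\ell=\sqrt{14\Gamma/T},\qquad \eta=Ta,\qquad \delta=\tfrac14\lambda\Delta a^2 .$$
Then
$$\lambda=1+2\eta+o(\eta),\qquad P(-m)=1+6\eta+o(\eta),$$
and $C^v$, $Y^v$, $D^v(a)$ all tend to $T$. We choose $p$ and $q$ in Step 3.

*Step 1: the coordinates $r$ and $\zeta$.* Let $r_*$ and $\zeta_*$ be the fixed points of the last two lines of (5), averaged over $v=\pm1$. Write
$$r=r_*+\delta\Gamma R,\qquad \zeta=\zeta_*+\delta(1+\alpha m)^{n-1}Z .$$
By (3) and the identity $wb^2=a^2Q_*$, these two lines become exactly
$$R'=\lambda R-v,\qquad Z'=\lambda P(-m)Z-v. \tag{8}$$
In setting III, set $R\equiv0$ and drop the first equation.

We have $\zeta_*\sim(T/2)/(8\eta)=1/(16a)$, so $\frac12-m\zeta_*\to\frac18$. Therefore
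$$\phi'(\zeta_*)=\frac{-2a\kappa+2m\kappa\cdot\frac18+o(a)}{2a^2(\kappa-a)}\sim-\frac1{4a},\qquad \phi''=O(1). \tag{9}$$

*Step 2: the coordinate $e$.* We use $e$ as a coordinate in place of $u$. By (4) and (5), its new value is
$$e'=\lambda e+\lambda r+\lambda\ell^2C^v\zeta+\ell^2\big[\phi(\zeta')-\lambda\phi(\zeta)\big]+A^vp+B^vq+*,$$
where
$$A^v=\lambda D^v(a)+(1-\lambda)\pi_1,\qquad B^v=-\lambda wD^v(b)+(1-\lambda)\pi_2 .$$
For bounded $Z$, Taylor's formula at $\zeta_*$ and (8) give
$$\phi(\zeta')-\lambda\phi(\zeta)=\lambda\big(P(-m)-1\big)\phi'(\zeta_*)(\zeta-\zeta_*)+*+O(\delta^2).$$
By (9),
$$C^v+\big(P(-m)-1\big)\phi'(\zeta_*)\ \longrightarrow\ T-\tfrac32T=-\tfrac12T .$$
Since $\ell^2T/2=7\Gamma$, we obtain
$$e'=\lambda e+\lambda\delta\Gamma R-(7+o(1))\,\delta\Gamma Z+\big(A^vp+B^vq+*\big)+O(\delta^2). \tag{10}$$
The error terms do not involve $p$ or $q$.

*Step 3: the choice of $p$ and $q$.* We have $\pi_1=-1/a+O(1)$, $\pi_2=O(a^2)$ and $w\asymp a^2$. Hence $A^v\to3T$ and $B^v/w\to-D^v(b_0)$. By (3) and Lemma 4,
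$$\frac{A^+B^--A^-B^+}{w}\ \longrightarrow\ 3T\big(D^+(b_0)-D^-(b_0)\big)\ne0 .$$
So for small $a$ we can choose $p,q$ such that, for both signs, the term $A^vp+B^vq+*$ in (10) equals $v\,\delta\Gamma/(2\eta)$.

Put $e=\delta\Gamma E/(2\eta)$. Equations (8) and (10) now read
$$\begin{aligned}
E'&=E+v+\eta\,(2E+2R-14Z)+o(\eta),\\
R'&=R-v+2\eta R+o(\eta),\\
Z'&=Z-v+8\eta Z+o(\eta),
\end{aligned}\tag{11}$$
uniformly on bounded sets of $(E,R,Z)$. The condition $ve\le0$ is the condition $vE\le0$.

*Step 4: the trap.* In settings I and II put $W=(R+E,\ Z+E)$. The sign $v$ cancels, and
$$W'=W+\eta\,(JW+E\,\mathbf b)+o(\eta),\qquad J=\begin{pmatrix}4&-14\\2&-6\end{pmatrix},\quad \mathbf b=\begin{pmatrix}12\\6\end{pmatrix}.$$
The eigenvalues of $J$ are $-1\pm i\sqrt3$. In setting III put $W=Z+E$. The same formula then holds with $J=-6$ and $\mathbf b=8$. In each case there is a fixed norm in which $\|I+\eta J\|\le1-\eta/2$ for all small $\eta$.

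Let $M_0=4\|\mathbf b\|+1$ and
$$\mathcal K=\{|E|\le2,\ \ \|W\|\le M_0\}.$$
Since $\xi\mapsto(E,W)$ is a homeomorphism, $\mathcal K$ is compact and has nonempty interior. Suppose $\xi\in\mathcal K$ and $vE\le0$. Then $|E+v|\le1$, so $|E'|\le1+O(\eta)$. Moreover
$$\|W'\|\le(1-\eta/2)M_0+2\eta\|\mathbf b\|+o(\eta)=M_0-\eta/2+o(\eta).$$
Thus (7) holds for all sufficiently small $a$. ∎

**Proof of Theorem 1.** Apply Proposition 7 and Lemma 6 in setting I, with $G=0$ or $G=N^2(x^6+y^6+z^4)$, where $N=1+|\theta|^2$.

For the lower bound in the second case, put $\tilde x=N^{1/3}x$, $\tilde y=N^{1/3}y$ and $\tilde z=N^{1/2}z$. Then $G=\tilde x^6+\tilde y^6+\tilde z^4$, while
$$|F|\le\tilde x^2+|\tilde z|\tilde x^2+\tilde y^2+\tilde z^2+\tilde x^4+\tilde y^4 .$$
So $F+G$ is bounded below. ∎

**Proof of Theorem 2(a).** Use setting II with $G=0$ and the constants from Proposition 7. The objective is a quartic in $(x,y,z,b)$. Perturb $(\alpha,\tau,c)$, keeping $n,a,m,\ell,p,q$ fixed. Since $\chi'(b)>0$, a small change of $b$ restores (1) and gives a base point for the new parameters. Property (7) persists, and Lemma 6 applies. ∎

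**Proof of Theorem 2(b).** Use setting III with the constants from Proposition 7 and
$$G=M\big(\tfrac16x^6+\tfrac16y^6+\tfrac14z^4\big),\qquad M>0 .$$
Then $f$ is coercive. By Lemma 6 the origin, which is a nondegenerate saddle, attracts a nonempty open set.

We have
$$\langle\nabla f(X),X\rangle=\langle\nabla F(X),X\rangle+M(x^6+y^6+z^4).$$
The ratio $\langle\nabla F(X),X\rangle/(x^6+y^6+z^4)$ is bounded outside any neighborhood of $0$. So for large $M$, all critical points lie in a neighborhood where $a+\ell z+px^2>0$ and $b+qy^2>0$. There, $\partial_xf=\partial_yf=0$ forces $x=y=0$. Then $\partial_zf=0$ gives $z=0$ or $z=\pm\sqrt{m/M}$. The last two points have the same negative value, so both are global minimizers. ∎

**Remark.** These trajectories use only the steps $\alpha$ and $\tau\alpha$. Theorems 1 and 2 therefore also hold for the variant that starts each search after the first at $\min(\alpha,t_{k-1}/\tau)$.

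## 4. Avoidance without resonance: proof of Theorem 3

The notation of Sections 2 and 3 is not used here. The plan is to show that, without resonance, ties in the Armijo test are rare. The line search then produces too few step-size sequences to offset an exponential instability.

### 4.1 The excluded step sizes

By [10, Lemma 3.7], for almost every $t>0$, preimages of null sets under $x\mapsto x-t\nabla f(x)$ are null. So for almost every $\alpha$, this holds for all $t$ in the grid $\{\tau^i\alpha:i\geq0\}$. We assume this from now on.

Nondegenerate critical points are isolated, so there are countably many, and it suffices to treat one saddle. Take $x^*=0$ and $f(0)=0$. Let $H=\nabla^2f(0)$, and let $\pi_h$ be its spectral projections. Let $h_1,\dots,h_s$ be its distinct positive eigenvalues, and let $E_+$ be the sum of their eigenspaces. For a sequence $(t_k)$ of grid values, put $P_k(h)=\prod_{l<k}(1-t_lh)$. We require two conditions.

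- **(N1)** For every grid value $t$, we have $th_j\notin\{1,\,2(1-c)\}$ for all $j$, and the numbers $|1-th_j|$ are distinct.
- **(N2)** For every sequence $(t_k)$ of grid values, all $k_1<\dots<k_s$, and all grid values $t'_1,\dots,t'_s$,
$$\det\Big[P_{k_i}(h_j)^2\big(t'_ih_j-2(1-c)\big)\Big]_{i,j=1}^s\ne0 .$$

Each determinant is a polynomial in $\alpha$. Its leading coefficient is a positive multiple of the generalized Vandermonde determinant $\det[h_j^{2k_i+1}]$, which is nonzero. There are countably many such polynomials, so (N1) and (N2) exclude only countably many $\alpha$.

If $f$ is analytic, (N1) makes $\det(I-t\nabla^2f)$ nonzero at $0$, hence almost everywhere. The assumption on preimages of null sets then follows from the inverse function theorem, and no further $\alpha$ need be excluded.

Fix a small ball $B$ around $0$. In $B$, the steps tried by the line search lie in a finite set $\mathcal A$. Also $|\nabla f(x)|\asymp|x|$ in $B$, and (N1) gives $|x-t\nabla f(x)|\asymp|x|$ for $t\in\mathcal A$. By Taylor's formula, the Armijo test for $t$ has the form
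$$\sum_h h^2\big(th-2(1-c)\big)|\pi_hx|^2+O(|x|^3)\le0. \tag{12}$$

Call a trajectory $(x_k)$ *local* if it stays in $B\setminus\{0\}$ and tends to $0$. Every trajectory converging to $0$ either hits $0$ or has a local tail. There are countably many finite compositions of the step maps, and each pulls back null sets to null sets. So it suffices to show that every local trajectory of the kind considered in Theorem 3 meets one fixed null set.

### 4.2 Few ties

**Lemma 8.** *For every $N$ there is $\delta>0$ such that, for every unit vector $\nu\in E_+$, the points $x$ with $0<|x|\le\delta$ and $\big|x/|x|-\nu\big|\le4\delta$ generate at most $|\mathcal A|^{s}$ different words $(t_0,\dots,t_{N-1})$.*

*Proof.* By compactness of the unit sphere of $E_+$, it suffices to prove this for a fixed $\nu$, with $\delta$ depending on $\nu$. There are finitely many words of length $N$. So for small $\delta$, the only words that occur are those that occur along some sequence $x\to0$ with $x/|x|\to\nu$.

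Along such a sequence, the left side of (12) at time $k$, divided by $|x|^2$, tends to
$$\psi_{k,t}=\sum_{j=1}^sP_k(h_j)^2\big(th_j-2(1-c)\big)\,h_j^2|\pi_{h_j}\nu|^2 .$$
If $\psi_{k,t}\ne0$ for all $t\in\mathcal A$, then the preceding letters determine $t_k$. The vector $(h_j^2|\pi_{h_j}\nu|^2)_j$ is nonzero, so by (N2) each word has fewer than $s$ times at which some $\psi_{k,t}$ vanishes. The tree of words therefore has fewer than $s$ branch points on each path, and so has at most $|\mathcal A|^s$ leaves. ∎

### 4.3 Asymptotics of local trajectories

On a local trajectory, $f(x_k)\downarrow0$ and
$$c\,(\min\mathcal A)\,|\nabla f(x_k)|^2\le f(x_k)-f(x_{k+1})\le f(x_k)\le C|x_k|^2 .$$
Thus $f(x_k)\asymp|x_k|^2$, and $f(x_k)$ decreases geometrically. So there are constants $C,\rho>0$, common to all local trajectories, such that
$$|x_l|\le Ce^{-\rho(l-k)}|x_k|\qquad(k\le l). \tag{13}$$

For each eigenvalue $h$ put $a_k(h)=|P_k(h)|/|x_k|$, and let $w_k=P_k(H)^{-1}x_k$. Since $x_{k+1}=(I-t_kH)x_k+O(|x_k|^2)$,
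$$\frac{|\pi_hx_k|}{|x_k|}=a_k(h)\,|\pi_hw_k|,\qquad |\pi_h(w_{k+1}-w_k)|\le\frac{C|x_k|^2}{|P_k(h)|}\le\frac{C'e^{-\rho k}}{a_k(h)}. \tag{14}$$
For $h<0$, (13) gives $a_k(h)\le Ce^{-\rho(l-k)}a_l(h)$ for $k\le l$. In particular $\pi_hw_k\to0$. Summing (14) from $k$ to $\infty$ gives
$$|\pi_hx_k|=o(|x_k|)\qquad(h<0). \tag{15}$$
Hence there are no local trajectories if $s=0$, and we assume $s\ge1$.

Call a local trajectory *regular* if $\gamma(h)=\lim_k\frac1k\log a_k(h)$ exists for every positive eigenvalue $h$.

**Lemma 9.** *A local trajectory is regular if it has step frequencies, or if $s\le2$.*

*Proof.* Suppose it has step frequencies. Then $\chi_h=\lim\frac1k\log|P_k(h)|$ exists and is finite for every eigenvalue $h$. Let $\Lambda=\limsup\frac1k\log|x_k|$, which lies in $(-\infty,0)$. By (14), the increments of $\pi_hw_k$ are at most $e^{(2\Lambda-\chi_h+o(1))k}$.

If $\chi_h<\Lambda$, summing the increments gives $|\pi_hx_k|\le e^{(\max(\chi_h,2\Lambda)+o(1))k}$. If $\chi_h\ge\Lambda$, then $\pi_hw_k$ has a limit $w^h$, and
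$$\pi_hx_k=P_k(h)w^h+O\big(e^{(2\Lambda+o(1))k}\big).$$
By the definition of $\Lambda$, we must have $w^h=0$ when $\chi_h>\Lambda$, and $w^h\ne0$ for some $h$ with $\chi_h=\Lambda$. Hence $\frac1k\log|x_k|\to\Lambda$, and the trajectory is regular.

If $s=1$, then (12), (15) and (N1) show that $t_k$ is eventually constant. So the previous case applies.

Let $s=2$, and put $\vartheta_k=|\pi_{h_2}x_k|/|\pi_{h_1}x_k|\in[0,\infty]$. By (12), (15) and (N1), there are constants $0<\vartheta''<\vartheta'$ and $\mu\ne1$ such that for large $k$:

- if $\vartheta_k\le\vartheta'$, then $t_k$ has one fixed value and $\vartheta_{k+1}=\mu\vartheta_k+o(1)$;
- if $\vartheta_k\ge\vartheta'$, then $\vartheta_{k+1}\ge\vartheta''$.

If $\mu<1$, the interval $[0,\vartheta']$ is forward invariant for large $k$, and $\vartheta_k\to0$ inside it. If $\mu>1$, each interval $[\vartheta,\infty]$ with $0<\vartheta\le\vartheta''$ is forward invariant for large $k$. In both cases, $\liminf\vartheta_k=0$ implies $\vartheta_k\to0$. Then $t_k$ is eventually constant, and the trajectory is regular. The case $\limsup\vartheta_k=\infty$ is symmetric.

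In the remaining case, $|\pi_{h_j}x_k|\asymp|x_k|$ for $j=1,2$ and large $k$. Then $|\pi_{h_j}x_{k+1}|=(1+o(1))\,|1-t_kh_j|\,|\pi_{h_j}x_k|$, which gives $\gamma(h_j)=0$. ∎

For a regular trajectory, let $E_0\subseteq E_+$ be the sum of the eigenspaces with $\gamma(h)=0$. Let $E_u\ne\{0\}$ be the sum of the eigenspaces with $h<0$ or $\gamma(h)>0$. We claim that there is $w\in E_0$ with
$$|x_k-P_k(H)w|=o(|x_k|). \tag{16}$$
Negative eigenvalues are handled by (15). For positive eigenvalues we use (14):

- If $\gamma(h)<0$, summing from $0$ to $k$ gives $a_k(h)|\pi_hw_k|\to0$.
- If $\gamma(h)\ge0$, then $\pi_hw_k$ has a limit $w^h$, and $a_k(h)|\pi_hw_k-w^h|\le e^{-\rho k+o(k)}$.
- If $\gamma(h)>0$, this limit is $0$, because $|\pi_hw_k|\le1/a_k(h)$.

This proves (16). In particular $w\neq0$, so $E_0\neq\{0\}$.

### 4.4 Regular trajectories meet a null set

We sort the regular trajectories into countably many classes. First specify $E_0$, $E_u$ and a rational $\sigma\in(0,\rho/3]$ such that every positive $\gamma(h)$ is at least $\sigma$. Put $\eta=\sigma/(d+5)$. Choose $N$ with $|\mathcal A|^{s/N}\le e^\eta$, and take $\delta<1/2$ from Lemma 8. Then specify an integer $K$ such that $|w|\le K$ and, for all $k\ge K$ and all eigenvalues $h>0$,
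$$|x_k|\le\delta,\qquad |x_k-P_k(H)w|\le\delta|x_k|,\qquad |\log a_k(h)-\gamma(h)k|\le\eta k/2. \tag{17}$$
Every regular trajectory satisfies these conditions for all large $K$. So we may take $K$ as large as we wish in terms of $\sigma$. For $K\le k\le l$, (13) and (17) then give
$$\frac{a_l(h)}{a_k(h)}\le e^{\eta l}\ \text{ on }E_u^\perp,\qquad \frac{a_k(h)}{a_l(h)}\le e^{\eta l-\sigma(l-k)}\ \text{ on }E_u. \tag{18}$$

Fix a class, and let $S$ be the set of the points $x_K$ of its trajectories. It remains to show that $S$ is null. Below, $C_K$ denotes constants that may depend on the class but not on $n$. Constants $C$ are also independent of $K$.

*Step 1: the class has at most $C_Ke^{(d+1)\eta n}$ words $(t_0,\dots,t_{n-1})$.*

Cover $\{w\in E_0:|w|\le K\}$ by $C_Ke^{d\eta n}$ cells in $E_0$ of diameter at most $\delta e^{-\eta n}$. Fix a cell and a point $\bar w$ in it. If a trajectory has its vector $w$ in this cell, (17) gives
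$$|x_k-P_k(H)\bar w|\le2\delta|x_k|\qquad(K\le k\le n).$$
So $x_k/|x_k|$ is within $4\delta$ of a unit vector of $E_+$ that is determined by $\bar w$ and $t_0,\dots,t_{k-1}$. By Lemma 8, the next $N$ letters have at most $|\mathcal A|^s$ possible values. Each cell therefore contributes at most $|\mathcal A|^{K+s(n/N+1)}\le C_Ke^{\eta n}$ words.

*Step 2: each word accounts for a subset of $S$ of outer measure at most $C_Ke^{(3\eta-\sigma)n}$.*

Let $(x_k)$ and $(x'_k)$ be trajectories of the class with the same word of length $n>K$. Put
$$\Delta_k=x_k-x'_k,\qquad d_k=\frac{|\Delta_k|}{|x_k|},\qquad D=\max_{K\le k\le n}e^{-\sigma k}d_k .$$
Apply (17) to both trajectories, with an eigenvalue $h$ such that $\gamma(h)=0$. This gives $|x'_n|\le e^{\eta n}|x_n|$, and hence $d_n\le2e^{2\eta n}$.

The Hessian is Lipschitz on $B$, so by (13),
$$\Delta_{k+1}=(I-t_kH)\Delta_k+O(e^{-\rho k}|\Delta_k|)\qquad(k<n).$$
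We solve this recursion forward from $K$ on $E_u^\perp$, and backward from $n$ on $E_u$:
$$\frac{|\pi_h\Delta_k|}{|x_k|}\le\frac{a_k(h)}{a_K(h)}\frac{|\pi_h\Delta_K|}{|x_K|}+C\sum_{l=K}^{k-1}\frac{a_k(h)}{a_l(h)}e^{-\rho l}d_l\qquad\text{on }E_u^\perp,$$
$$\frac{|\pi_h\Delta_k|}{|x_k|}\le\frac{a_k(h)}{a_n(h)}\,d_n+C\sum_{l=k}^{n-1}\frac{a_k(h)}{a_l(h)}e^{-\rho l}d_l\qquad\text{on }E_u .$$
Multiply by $e^{-\sigma k}$, and use (18) together with $\eta\le\sigma\le\rho/3$. With $\pi^\perp$ the projection onto $E_u^\perp$, we obtain
$$D\le C\,\frac{|\pi^\perp\Delta_K|}{|x_K|}+Ce^{(3\eta-\sigma)n}+Ce^{-\sigma K}D .$$
For large $K$ the last term is at most $D/2$. Hence
$$|\Delta_K|\le C_K\big(|\pi^\perp\Delta_K|+e^{(3\eta-\sigma)n}\big).$$
This inequality extends to the closure of the set of points $x_K$ with the given word. That closure is compact, and it meets each translate of $E_u$ in a set of diameter at most $C_Ke^{(3\eta-\sigma)n}$. Since $\dim E_u\ge1$, Fubini's theorem proves Step 2.

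By Steps 1 and 2, the outer measure of $S$ is at most
$$C_K\,e^{((d+4)\eta-\sigma)n}=C_K\,e^{-\eta n}$$
for every $n>K$. So $S$ is null. Together with Lemma 9, this proves both parts of Theorem 3. ∎

## 5. What remains open

The basins in Theorems 1 and 2 contain open sets, but the construction gives no useful lower bound on their size. The theorems rule out a general avoidance guarantee. They do not say that failure is frequent in practice.

For Morse functions in dimension $d\ge4$, I do not know whether avoidance holds for almost every $\alpha$. By Theorem 3, a $C^3$ counterexample would need a saddle with at least three distinct positive Hessian eigenvalues, approached by trajectories that have no step frequencies.
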